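\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ham}{\hat{\mathsf H}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}:}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
\textbf{\Large How curvature-dependent collapse enforces a very special beginning of the universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Okon and Sudarsky argued, on qualitative grounds, that a collapse rate
growing as a power $W^\gamma$ of the Weyl curvature could explain Penrose's
Weyl curvature hypothesis. We prove two versions of this claim for scalar
fields undergoing continuous spontaneous localization. Neither assumes a
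spacetime symmetry or a particular initial state. First, if $\gamma\ge2$ and
the field's kinetic energy is at most a fixed multiple of the critical
density, the expected number of early e-folds with appreciable Weyl curvature
obeys an explicit bound, independent of the initial data. Second, for three or
more fields with a potential of bounded slope, $W^\gamma$ is almost surely
integrable at the initial singularity, however the geometry responds to the
collapses. Even for one field, Kasner-like beginnings are impossible if
$\gamma\ge1$, and the Weyl tensor must vanish at a radiation-like isotropic
singularity if $\gamma\ge5/2$. A self-consistent model shows that the
threshold $\gamma=1$ is sharp and that the integrability condition fails at
final singularities.

\section{Introduction}
\label{Int}
The thermodynamic arrow of time is usually traced back to the extraordinary
smoothness of the early universe. Penrose proposed to express this smoothness
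as a law: the Weyl curvature vanishes at initial singularities, while it is
free to diverge at final ones \cite{Pen}. A weaker version asks only that it
be negligible at early times compared with the square of the expansion rate
$H$ (see \cite{GW}). Either version is a condition imposed on top of the
equations of motion.

Okon and Sudarsky \cite{OS} suggested that the condition might instead follow
from an objective collapse theory whose rate depends on a Weyl scalar $W$
through
\begin{equation}\label{rate}
\lambda(W)=\lambda_0\left[1+(W/\mu)^\gamma\right],
\end{equation}
with $\gamma\ge1$. In their scenario the geometry fluctuates violently until
it happens upon a small value of $W$, and then the noise subsides. Neither
that paper nor the later account \cite{OS2} estimates the probability of this
event or the time it takes. Moreover, the scenario starts at large $W$, so it
does not restrict the initial singularity itself.

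Other mechanisms have been studied in more detail. Inflation and ekpyrosis
produce isotropy, but need special matter sources \cite{Wald,BGIO}. Particle
creation damps anisotropy \cite{ZS,HH} and destabilizes white holes
\cite{ZNS}; these calculations, whose bearing on Penrose's hypothesis is
reviewed in \cite{Hu}, concern symmetric or weakly perturbed spacetimes. We
owe to them the idea that a Weyl-dominated beginning would excite matter
without limit. Closest to our second result is the finite action principle
\cite{BT}, applied to quadratic gravity in \cite{LS,JLQ}. There the
convergence of an integral containing the squared Weyl tensor is adopted as a
selection rule. The rule does not itself distinguish past from future.

The aim of this paper is to derive the hypothesis from a concrete collapse
dynamics with the rate (\ref{rate}). Theorem 1 applies in the post-Planckian
setting of \cite{OS}. It bounds the duration of the early epoch in which
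$W/H^2$ is appreciable, uniformly in the initial data. Theorem 2 concerns the
singularity, as Penrose's own statement does. It yields the convergence of
$\int W^\gamma\sqrt{-g}\,d^4x$ toward the past as a consequence of the
equations of motion.

We describe the geometry in section \ref{semi} and the collapse model in
section \ref{col}, and combine them in section \ref{tog}. The two theorems are
proved in section \ref{Weyl}. Section \ref{ex} contains a self-consistent
example, and section \ref{con} our conclusions. We use Planck units.

\section{Effective spacetime and back-reaction}
\label{semi}
As in \cite{OS}, the metric is classical and matter is quantum. We take a
closed three-manifold $\Sigma$, with a fixed reference volume element $d^3x$,
and write
\[
g=-N^2dt^2+h_{ij}\,dx^idx^j,\qquad 0<t\le T .
\]
The edge $t\to0$ may be a singularity, or a regular slice on which the
semiclassical description starts. Evolutions that are open toward the future
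are covered by letting $T$ increase. In terms of the electric and magnetic
parts of the Weyl tensor relative to the slices, we set
\[
W=\sqrt{8(E_{ab}E^{ab}+B_{ab}B^{ab})}\;\ge\;\sqrt{|C_{abcd}C^{abcd}|}.
\]
The four-volume to the past of the slice $t$ is denoted by ${\cal V}(t)$.

Collapses do not conserve $\av{\hat T_{ab}}$, so the semiclassical Einstein
equations must be supplemented with a rule for the response of the geometry.
Several rules have been proposed \cite{DS,JKMS,MOSW}, and the general initial
value problem remains open. We therefore leave the rule unspecified. We
require only that the metric be \emph{adapted}: up to a given slice it may
depend in any way on the initial data and on the earlier collapse noise, but
it cannot anticipate later noise.

\section{Bringing in the collapse dynamics}
\label{col}
Matter consists of $n\ge1$ real scalar fields $\hat\varphi^I$, with momenta
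$\hat\pi^I$ and Hamiltonian
\[
\Ham=\int_\Sigma N\left[\frac{|\hat\pi|^2}{2\sqrt h}
+\sqrt h\left(\tfrac12|D\hat\varphi|^2+U(\hat\varphi)\right)\right]d^3x .
\]
Where a regulator is needed, one may use a spatial lattice; none of our
constants depends on it. The same canonical variables are used before and
after collapses.

We use continuous spontaneous localization (CSL) \cite{CSL}, with the field
amplitude as collapse operator, one of the choices considered in cosmology in
\cite{CPS}. Divide $\Sigma$ into finitely many comoving cells ${\cal C}_j$.
Choose smooth functions $f_j$ supported in ${\cal C}_j$ with
$\int f_j\,d^3x=1$, and put
\[
\hat A^I_j=\int f_j\,\hat\varphi^I d^3x,\qquad
k_j=\int_{{\cal C}_j}\lambda(W)N\sqrt h\,d^3x,\qquad K=\sum_jk_j .
\]
Here $\lambda$ is given by (\ref{rate}), with any $\gamma>0$ unless stated
otherwise. For these operators it has the dimensions of a squared frequency.
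The normalized state obeys the It\^o equation
\begin{equation}\label{SSE}
d\psi=\Big[-i\Ham\,dt+\sum_{j,I}\Big(\sqrt{k_j}\,\delta\hat A^I_j\,d\xi^I_j
-\tfrac12k_j(\delta\hat A^I_j)^2dt\Big)\Big]\psi ,
\end{equation}
where $\delta\hat A=\hat A-\av{\hat A}$ and the $\xi^I_j$ are independent
Brownian motions. For expectation values this reads
\begin{equation}\label{weak}
\begin{split}
d\av{\hat O}={}&\Big\langle \partial_t\hat O+i[\Ham,\hat O]
-\tfrac12\sum_{j,I}k_j[\hat A^I_j,[\hat A^I_j,\hat O]]\Big\rangle dt\\
&+2\sum_{j,I}\sqrt{k_j}\,\Cov(\hat A^I_j,\hat O)\,d\xi^I_j .
\end{split}
\end{equation}
Brackets, the symmetrized covariance $\Cov$ and the uncertainty $\Delta$
always refer to the quantum state. Averages over realizations are denoted by
$\E$.

We will also need the charges $\hat Q^I=\int_\Sigma\hat\pi^Id^3x$, which
generate constant shifts of the fields. They are commuting self-adjoint
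operators, so they have a joint probability distribution in every state.

\section{Collapse in a responding spacetime}
\label{tog}
We can now say what counts as a solution.

\stm{Definition} A \emph{history} consists of a filtered probability space
satisfying the usual conditions and carrying the Brownian motions $\xi^I_j$,
a finite stopping time $T>0$, and an adapted metric and state for $0<t\le T$.
On compact subintervals of $(0,T]$, the $k_j$ are integrable and (\ref{weak})
holds for $\hat A^I_j$, for $(\hat A^I_j)^2$ and for the bounded functions of
$\hat Q$ described in Lemma 2.
\medskip

Nothing is assumed about the behavior of the state as $t\to0$. In what
follows, $dM$ stands for the differential of a continuous local martingale,
which may change from line to line, and inequalities between differentials
refer to their drifts. We repeatedly use the fact that a local supermartingale
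which is bounded below and has an integrable initial value is a
supermartingale \cite{RY}.

Collapse has two effects that matter to us. The first is that it narrows the
field. Fix one field and one cell, drop their indices, and suppose that the
lapse is spatially uniform on the cell. Let $ds=N\,dt$ be proper time, $V$ the
volume of the cell, $H=(3V)^{-1}dV/ds$ its expansion rate and $\bar\lambda$
the volume average of $\lambda$ over it. Then $k\,dt=\bar\lambda V ds$, and
$i[\Ham,\hat A]=N\hat v$, where
$\hat v=\int f\,\hat\pi\,h^{-1/2}d^3x$ is the velocity of the smeared field.

\stm{Lemma 1} The variance $u=(\Delta A)^2$ satisfies
\begin{equation}\label{var}
du\le\left(2\sqrt u\,\Delta v-4\bar\lambda Vu^2\right)ds+dM,
\qquad 2V\sqrt u\,\Delta v\ge1 .
\end{equation}

\pf The collapse operators commute with one another. Applying (\ref{weak}) to
$\hat A$ and $\hat A^2$, and It\^o's formula to $\av{\hat A}^2$, gives
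\[
du=2\Cov(\hat A,\hat v)\,ds-4\sum_{j,I}k_j\Cov(\hat A^I_j,\hat A)^2dt+dM .
\]
Keep only the term of the sum with $\hat A^I_j=\hat A$, and use
$\Cov(\hat A,\hat v)\le\sqrt u\,\Delta v$. Next,
$[\hat A,\hat v]=i\int f^2h^{-1/2}d^3x$, and the Cauchy--Schwarz inequality
gives $1=(\int f\,d^3x)^2\le V\int f^2h^{-1/2}d^3x$. The second claim is
therefore the uncertainty relation.
\done

This variance equation is familiar from the theory of continuous measurement
\cite{Dio,DJ}. The second effect of collapse is that the charges diffuse.

\stm{Lemma 2} Suppose that $|\nabla U|\le L$. Let
$F(q)=\int e^{ip\cdot q}\,\nu(dp)$, where $\nu$ is a symmetric probability
measure with finite second moment. Then
\begin{equation}\label{diff}
d\av{F(\hat Q)}\le\tfrac12K\av{\nabla^2F(\hat Q)}\,dt
+L\Big(\int|p|\,\nu(dp)\Big)d{\cal V}+dM .
\end{equation}
If $F$ depends explicitly on time, the term $\av{\partial_tF}dt$ is added.

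\pf Since $[\hat A^I_j,\hat Q^J]=i\delta^{IJ}$, we have
$[\hat A^I_j,[\hat A^I_j,F]]=-\partial_I^2F$. This gives the first term.
Conjugation by $e^{ip\cdot\hat Q}$ shifts $\hat\varphi$ by the constant $p$,
which changes only the potential term of $\Ham$. Hence
$\|[\Ham,e^{ip\cdot\hat Q}]\|\le L|p|\,d{\cal V}/dt$, and we integrate over
$\nu$.
\done

Lemma 2 uses only the normalization of the $f_j$. It therefore holds, as does
Theorem 2 below, for smearing functions that depend on time and on the metric.

\section{Collapse dynamics and the Weyl curvature hypothesis}
\label{Weyl}
We begin with the situation envisaged in \cite{OS}: an expanding universe
that leaves the Planck regime in an arbitrary state. The only input we take
from gravitational dynamics is the hypothesis that, for some constant $b>0$,
\begin{equation}\label{fried}
\Delta v\le bH .
\end{equation}
It says that the cell expands, and that the kinetic energy density
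$(\Delta v)^2/2$ in the fluctuations of one smeared field is at most
$4\pi b^2/3$ times the critical density $3H^2/8\pi$. For example, the
Hamiltonian constraint gives (\ref{fried}) with $b^2=3/4\pi$ if the cell
expands uniformly, its mean spatial scalar curvature is nonpositive and the
remaining energy is nonnegative. The shear can be arbitrarily large.

The idea of the first theorem is simple. By (\ref{fried}), the field can
spread by at most $b$ per e-fold. A large collapse rate would then make it so
sharp that, by the uncertainty relation, (\ref{fried}) would fail.

\stm{Theorem 1} Let $n\ge1$ and let $U$ be arbitrary. Consider a history in
which some cell has uniform lapse and satisfies (\ref{fried}). Then, for all
constants $V_*,H_*>0$,
\begin{equation}\label{T1}
\E\int_{\{V\le V_*\}}\frac{\bar\lambda\,ds}{(H^2+H_*^2)^{3/2}}
\;\le\;\frac23\,b^4V_*^2+\frac{4b^2V_*}{H_*}.
\end{equation}

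\pf Put $\Phi=(u^{-1}+4b^2H_*^2V^2)^{-1/2}$. This function decreases with
$V$. It is increasing and concave in $u$, with $\Phi\le\sqrt u$ and
$\partial_u\Phi=\Phi^3/2u^2$. By concavity the It\^o correction is
nonpositive, and $dV\ge0$. Thus (\ref{var}) and (\ref{fried}) give
\[
d\Phi\le\left(bH-2\bar\lambda V\Phi^3\right)ds+dM .
\]
They also give $u^{-1}\le4b^2H^2V^2$, so that
\[
\frac1{2b\sqrt{H^2+H_*^2}}\le V\Phi\le\frac1{2bH_*}.
\]
Since $H\,ds=dV/3V$, the positive process $Y=V^2\Phi$ satisfies
\[
dY\le\left(\frac1{bH_*}+\frac{bV}3\right)dV
-\frac{\bar\lambda\,ds}{4b^3(H^2+H_*^2)^{3/2}}+dM .
\]
Fix $t_0>0$ and work on the event that $t_0<T$ and $V(t_0)<V_*$. Integrate
from $t_0$ until $V$ reaches $V_*$ or $t$ reaches $T$. As
$Y(t_0)\le V(t_0)/2bH_*$, the initial value and the $dV$ term together
contribute at most $V_*/bH_*+bV_*^2/6$. The local martingale is then bounded
below, so its increment has nonpositive mean. Multiplying by $4b^3$ gives
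(\ref{T1}) with the integral restricted to $t\ge t_0$. Let $t_0\to0$ and use
monotone convergence.
\done

To read off the consequence for the geometry, let $d\tau=H\,ds$ count e-folds
and let $w=(\overline{W^\gamma})^{1/\gamma}/H^2$ be the Hubble-normalized Weyl
curvature of the cell. Define
\[
\lambda_*=\lambda_0(H_*^2/\mu)^\gamma,\qquad {\cal E}=b^2H_*^2V_* .
\]
Thus ${\cal E}$ is of the order of the critical energy in the volume $V_*$.

\stm{Corollary 1} Under the hypotheses of Theorem 1, if $\gamma\ge2$, then
\begin{equation}\label{C1}
\E\int_{\{V\le V_*,\;H\ge H_*\}}w^\gamma\,d\tau\;\le\;
\varepsilon:=\frac{2{\cal E}^2+12\,{\cal E}H_*}{\lambda_*}.
\end{equation}
In particular, the probability that $w\ge\delta$ during a total of $x$ or
more e-folds of this epoch is at most $\varepsilon/(x\delta^\gamma)$.

\pf Where $H\ge H_*$, the integrand in (\ref{T1}) is at least
\[
2^{-3/2}\lambda_0\mu^{-\gamma}w^\gamma H^{2\gamma-4}d\tau
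\ge2^{-3/2}\lambda_*H_*^{-4}w^\gamma d\tau .
\]
Multiply (\ref{T1}) by $2^{3/2}H_*^4/\lambda_*$ and use $2^{3/2}<3$. The last
claim is Markov's inequality.
\done

The bound involves neither the initial state, nor the initial curvature, nor
the initial volume. If $\sqrt{\lambda_*}$ is much larger than ${\cal E}$ and
$H_*$, then with high probability $w$ is of order one for only a small
fraction of an e-fold of this epoch. No accelerated expansion is needed. In a
classical Kasner universe, by contrast, $w$ is constant and the integral in
(\ref{C1}) is infinite unless $W=0$.

We now follow the model back to $t\to0$, and no longer assume (\ref{fried}).
We write $F\asymp G$ if $F/G$ lies between two positive constants for all
sufficiently small $t$. The constants and the range of $t$ may be random.

By Lemma 2, an infinite accumulated collapse rate should leave the charges
infinitely spread out, which no state allows. The difficulty is that $K$
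responds to the state, and could switch the noise off whenever the charges
happen to be small. This is just the kind of feedback invoked in \cite{OS}.
For $n\ge3$ it is defeated by the transience of three-dimensional diffusion.

\stm{Theorem 2} Suppose that $|\nabla U|\le L$, and consider any history with
${\cal V}(T)<\infty$ almost surely.
\begin{itemize}
\item[(i)] If $n\ge3$, then almost surely
\begin{equation}\label{T2}
\int_0^TK\,dt=\int_{t\le T}\lambda(W)\sqrt{-g}\,d^4x<\infty .
\end{equation}
\item[(ii)] Let $n\ge1$, and let $\kappa(t)>0$ be a nonrandom continuous
function on $(0,1]$ with $\int_0^1\kappa\,dt=\infty$. Then the event
$K\asymp\kappa$ has probability zero.
\end{itemize}

The proof adapts probabilistic ideas used for local martingales on an open
time interval \cite{Sha} and for controlled martingales \cite{AZ}.

\pf Let $\theta>0$ be the smaller of $T$ and the time at which ${\cal V}$
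reaches $1$. All processes are stopped at $\theta$.

(i) We use three of the charges. For $q\in\mathbb R^3$ and $R\ge1$, let
\[
F_R(q)=(1+|q|^2/R^2)^{-1/2},\qquad X^R_t=\av{F_R(\hat Q)}_t\in(0,1].
\]
Direct calculation gives $\nabla^2F_R=-3R^{-2}F_R^5$ and $F_R\le RF_1$.
Moreover, $F_R$ is the characteristic function of $p=Z_0\vec Z/R$, where
$Z_0\in\mathbb R$ and $\vec Z\in\mathbb R^3$ are independent standard normal
variables. The mean of $|p|$ is less than $2/R$. Lemma 2 and Jensen's
inequality $\av{F_R^5}\ge\av{F_R}^5$ therefore give
\begin{equation}\label{super}
dX^R\le-\frac3{2R^2}(X^R)^5K\,dt+\frac{2L}R\,d{\cal V}+dM .
\end{equation}
In particular, $X^R-2L{\cal V}/R$ is a bounded continuous supermartingale for
$t>0$. Doob's upcrossing inequality bounds its expected upcrossings on
$[t_0,1]$ uniformly in $t_0$. Hence $X^1_{0+}=\lim_{t\to0}X^1_t$ exists almost
surely.

We claim that the event $D=\{X^1_{0+}=0\}$ has probability zero. It belongs
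to the $\sigma$-field of every time $t_0>0$, so
\[
\E[1_DX^R_\theta]\le\E[1_DX^R_{t_0}]+2L/R\le R\,\E[1_DX^1_{t_0}]+2L/R .
\]
Letting $t_0\to0$ gives $\E[1_DX^R_\theta]\le2L/R$. Now let $R\to\infty$.
Since $F_R\to1$ pointwise and $\hat Q$ has a probability distribution in the
state at time $\theta$, we have $X^R_\theta\to1$. This proves the claim.

Thus $X^1$ is continuous and positive on $(0,\theta]$, with a positive limit
at $0$, and so is almost surely bounded away from zero. Integrating
(\ref{super}) with $R=1$ from $t_0$, and letting $t_0\to0$, gives
\[
\tfrac32\,\E\int_0^\theta(X^1)^5K\,dt\le1+2L .
\]
It follows that $\int_0^\theta K\,dt<\infty$ almost surely. The integral over
$[\theta,T]$ is finite by the definition of a history.

(ii) Fix rational numbers $0<c<C$. Let $\theta'$ be the smallest of $\theta$,
$1$ and the first time at which the set
$\{t:K\notin[c\kappa,C\kappa]\}$ begins to accumulate Lebesgue measure. This is
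a stopping time. As there are countably many pairs $(c,C)$, it suffices to
show that $\theta'=0$ almost surely. Use a single charge, and put
\[
r(t)=R^2+\int_t^1\kappa\,dt',\qquad
\Psi_t(q)=\left(\frac{R^2}r\right)^{c/2C}e^{-q^2/2Cr}.
\]
For almost every $t<\theta'$,
\[
\partial_t\Psi+\tfrac12K\,\partial_q^2\Psi
=\left[\frac{c\kappa-K}{2Cr}+\frac{(K-C\kappa)\,q^2}{2C^2r^2}\right]\Psi\le0 .
\]
The prefactor in $\Psi$ is at most $1$, and the exponential is the
characteristic function of a normal law with variance at most $1/CR^2$.
Lemma 2 then yields
\[
\E\big[1_{\{\theta'>t_0\}}\av{\Psi_{\theta'}(\hat Q)}_{\theta'}\big]
\le\left(\frac{R^2}{r(t_0)}\right)^{c/2C}+\frac L{R\sqrt C}.
\]
As $t_0\to0$ we have $r(t_0)\to\infty$, and the first term vanishes. Finally
let $R\to\infty$. On $\{\theta'>0\}$ we have $\Psi_{\theta'}\to1$ pointwise,
so this event has probability zero.
\done

We call an initial singularity \emph{Kasner-like} if $N\sqrt h\asymp t$
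uniformly on $\Sigma$ and $\int_\Sigma W^\gamma d^3x\asymp t^{-2\gamma}$. This
is the behavior of the nonflat Kasner metrics, and it allows exponents that
vary from point to point. Following \cite{GW}, we call a singularity
\emph{isotropic}, of index $\beta>0$, if $g=\Omega^2\tilde g$ with
$\Omega\asymp t^\beta$ uniformly, where the lapse, spatial metric and Weyl
tensor of $\tilde g$ extend continuously to $t=0$, the first two
nondegenerately. Radiation corresponds to $\beta=1$ and stiff matter to
$\beta=1/2$.

\stm{Corollary 2} Under the hypotheses of Theorem 2, each of the following
holds almost surely.
\begin{itemize}
\item[(a)] If $\gamma\ge1$, the initial singularity is not Kasner-like.
\item[(b)] Fix $\beta>0$ and let $\gamma\ge2+1/(2\beta)$. If the initial
singularity is isotropic of index $\beta$, then $C^a{}_{bcd}=0$ at every point
of it.
\item[(c)] If $n\ge3$ and $\gamma\ge1$, the spacetime contains no piece
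$\{0<r<r_0\}\times O$ of a Schwarzschild white hole interior, where $O$ is a
nonempty open set in the other three coordinates.
\item[(d)] Let $n\ge3$ and $\gamma\ge2$. Along each curve of constant $x$,
let $a=h^{1/6}$ and let $H=N^{-1}\partial_t\log a$ be the local expansion
rate. For almost every curve on which, near $t=0$, $aH$ is bounded below by a
positive constant, $\int(W/H^2)^\gamma\,d\log a$ converges at $t=0$.
\end{itemize}

\pf (a) Otherwise $K\asymp t^{1-2\gamma}$, which part (ii) excludes.

(b) The tensor $C^a{}_{bcd}$ is conformally invariant, and
$W=\Omega^{-2}\tilde W$. If it is nonzero somewhere on $t=0$, then
$\int_\Sigma\tilde W^\gamma d^3x$ has a positive limit, so
$K\asymp t^{\beta(4-2\gamma)}$. The exponent is at most $-1$, and part (ii)
applies.

(c) In such a region $W\ge\sqrt{48}\,m/r^3$, with $m$ the mass, and the volume
element is proportional to $r^2dr$. The divergence of $\int_0r^{2-3\gamma}dr$
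contradicts (\ref{T2}).

(d) By (\ref{T2}) and Fubini's theorem, $\int W^\gamma a^3N\,dt$ is finite on
almost every curve. Now
\[
W^\gamma a^3N\,dt=(W/H^2)^\gamma\,(aH)^{2\gamma-1}a^{4-2\gamma}\,d\log a .
\]
Near $t=0$ the function $a$ is increasing, hence bounded above, so
$(aH)^{2\gamma-1}a^{4-2\gamma}$ is bounded away from zero.
\done

Part (b) is Penrose's hypothesis in its strong form. It requires
$\gamma\ge5/2$ for radiation and $\gamma\ge3$ for stiff matter. For classical
polytropic fluids, this is the condition known to force exact Friedmann
geometry near the singularity \cite{AT}. Part (d) gives the weaker hypothesis,
in integrated form, for any decelerating expansion. It assumes no asymptotic
form of the metric, and so covers oscillatory singularities too.

The condition $|\nabla U|\le L$ admits massless fields, axion potentials and
potentials such as $\tanh^2\varphi$, but not $m^2\varphi^2$. For arbitrary $U$
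and $\gamma>1$, Kasner behavior is still excluded under the hypotheses of
Theorem 1. Indeed, set $H_*=1/V_*$ in (\ref{T1}). By Fatou's lemma, $V_*^{-2}$
times the integral has a finite lower limit almost surely as $V_*\to0$. If
$V\to0$ with $H\asymp V^{-1}$ and $\overline{W^\gamma}\asymp V^{-2\gamma}$,
the range $V_*/2\le V\le V_*$ alone contributes an amount of order
$V_*^{2-2\gamma}$, which diverges.

\section{A self-consistent model and the direction of time}
\label{ex}
It remains to show that histories with back-reaction exist, and that the past
really is treated differently from the future. Take a Bianchi I metric on a
torus of unit coordinate volume, with a single cell, $f=1$ and $U=0$. Keep
only the homogeneous modes, so that $\Ham=N|\hat Q|^2/2V$.

We use the continuous version of the rule proposed in \cite{JKMS}: collapses
leave the spatial metric and the transverse traceless part of the extrinsic
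curvature unchanged, and the constraint fixes the trace. The shear eigenvalues
are then $\sigma_i=\alpha_i/V$, with constants $\alpha_i$ of zero sum. With
$b^2=3/4\pi$ and $S^2=b^2\sum_i\alpha_i^2/6$, the constraint is
\[
bV|H|=P,\qquad P^2=\av{|\hat Q|^2}+S^2 .
\]
Since $\hat v=\hat Q/V$, hypothesis (\ref{fried}) holds throughout the
expanding branch.

The Weyl tensor is purely electric, with eigenvalues
$H\sigma_i-(\sigma_i^2-\frac13\sum_l\sigma_l^2)$ \cite{WE}. Because $P\ge S$,
we have $W\le CP/V^2$, where from now on $c$ and $C$ denote positive
constants. Call the shear \emph{generic} if the $\alpha_i$ are distinct. The
vectors $(\alpha_i)$ and $(\alpha_i^2-\frac13\sum_l\alpha_l^2)$ are then
linearly independent, since a quadratic has at most two roots. In that case
also $W\ge cP/V^2$.

\stm{Proposition} In this model, for any $n\ge1$:
\begin{itemize}
\item[(a)] If $S>0$ and $1\le\gamma\le3$, a product of pure Gaussian states
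with a common covariance, given at any volume $V_0>0$, evolves through all
$V\ge V_0$ on the expanding branch, and through all $0<V\le V_0$ on the
contracting one.
\item[(b)] For generic shear, the contracting solutions of (a) reach $V=0$ in
finite proper time, with $W\to\infty$ and
$\int W^\gamma\sqrt{-g}\,d^4x=\infty$.
\item[(c)] For every $\gamma$ there are histories that emerge from $V=0$ with
$W\equiv0$. For $0<\gamma<1$ there are histories that emerge from a
Kasner-like singularity.
\end{itemize}

\pf Choose the time coordinate so that $|dV/dt|=1$. Then $N=b/3P$ and
$k=\lambda NV$. Write $\hat A=\hat A_0+\ell\hat Q$, with $d\ell=N\,dt/V$.
Equation (\ref{SSE}) preserves pure Gaussian states \cite{Dio,DJ}. By
(\ref{weak}), the means $m^I$ of $(\hat A_0^I,\hat Q^I)$ and their common
covariance matrix $\Gamma$ obey
\begin{equation}\label{gauss}
dm^I=2\sqrt k\,\Gamma e\,d\xi^I,\qquad
d\Gamma=k\left(e_\perp e_\perp^{\sf T}-4\Gamma ee^{\sf T}\Gamma\right)dt ,
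\end{equation}
where $e=(1,\ell)^{\sf T}$ and $e_\perp=(-\ell,1)^{\sf T}$. The system closes,
because $P^2=\sum_I(m^I_2)^2+n\Gamma_{22}+S^2$.

(a) The coefficients are locally Lipschitz, so we need only exclude explosion
while $V$ lies in a compact subset of $(0,\infty)$. There
$dP^2=nk\,dt+dM$. Since $P\ge S$ and $\gamma\le3$, the upper bound on $W$
gives $nk\le C(1+P^2)$. Hence $e^{-Ct}(1+P^2)$ is a positive local
supermartingale, and $P$ is almost surely bounded. So are $k$ and $\ell$, and
therefore so is $\Gamma$, since $\Gamma\ge0$ and
$d\Gamma\le k\,e_\perp e_\perp^{\sf T}dt$. The $m^I$ then have finite
quadratic variation, and there is no explosion.

(b) We have $N\le b/3S$ and $W\ge cS/V^2$. Also
$W^\gamma NV\ge cP^{\gamma-1}V^{1-2\gamma}\ge cS^{\gamma-1}V^{1-2\gamma}$,
which is not integrable at $V=0$.

(c) Take $t=V$, with $S=0$ in the first case and generic shear in the second.
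Let $y=(m,\Gamma)$, prescribe pure Gaussian data $y_0$ at $t=0$, and set
\[
\ell=N(y_0)\log t+z,\qquad z=\int_0^t\big[N(y)-N(y_0)\big]\frac{dt'}{t'} .
\]
Note that $P(y_0)>0$. Cut off all coefficients smoothly outside a small
neighborhood of $(y,z)=(y_0,0)$. The rate $k$ and its $y$-derivatives are
$O(t)$ in the first case and $O(t^{1-2\gamma})$ in the second. So, for some
$\eta>0$, the drift and noise coefficients in (\ref{gauss}) are bounded, and
Lipschitz in $(y,z)$, with constants $Ct^{2\eta-1}$ and $Ct^{\eta-1/2}$
respectively.

Consider adapted processes on $(0,t_1]$ at finite distance from $y_0$ in the
complete metric $\rho(y,y')=\sup_t t^{-\eta}\|y_t-y'_t\|_{L^2}$. Minkowski's
inequality gives $\|z_t-z'_t\|_{L^2}\le Ct^\eta\rho(y,y')$. By the It\^o
isometry, the Picard map of (\ref{gauss}) preserves this space and has
Lipschitz constant at most $Ct_1^\eta$. For small $t_1$ it has a fixed point.
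This solution is continuous and $(y,z)\to(y_0,0)$ as $t\to0$, so the cutoff is
inactive up to a positive stopping time $T$. In the second case
$N\sqrt h\asymp t$ and $W\asymp t^{-2}$, as required.
\done

Part (c) shows that the threshold $\gamma=1$ in Corollary 2(a) is sharp. Part
(b) exhibits the time asymmetry. For $n\ge3$ and $1\le\gamma\le3$, the model
produces with probability one final singularities whose time reverses, by
Theorem 2, have probability zero in every history.

The model also shows how the bound of Corollary 1 is met. For generic shear,
$w$ is comparable to $1/P$, and without collapse $P$ would be constant.
Collapse injects energy and raises $P$. The Weyl curvature is thus reduced at
a given expansion rate, although not at a given volume.

\section{Conclusions}
\label{con}
Within a definite CSL model, the connection proposed in \cite{OS} between
collapse and the Weyl curvature hypothesis can be proved, and in a stronger
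form than was suggested there. Under hypothesis (\ref{fried}), and for
$\gamma\ge2$, the early epoch of appreciable $W/H^2$ has a bounded expected
duration, whatever the initial state. If the model is followed to the
singularity, it also restricts the beginning itself. The range $\gamma\ge1$
adopted in \cite{OS} is exactly the one that forbids Kasner-like beginnings,
and larger exponents give Penrose's strong condition at isotropic
singularities. The asymmetry has a plain origin: a quantum state must exist
after an initial singularity, but need not exist after a final one.

These results have limits. They concern collapse in the field amplitude along
a preferred foliation, and we have not treated other collapse operators or
fully relativistic models. Theorem 2 uses the semiclassical description down
to $t=0$; if that description begins on a regular slice, only Theorem 1 is
informative. Both theorems apply to inhomogeneous histories, but we have
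constructed self-consistent histories only in the homogeneous case. Finally,
what we have bounded is curvature. The step from small Weyl curvature to low
gravitational entropy remains Penrose's proposal.

\end{document}
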